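\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}

\title{The Cost of Finite Lookahead in Writing on Dirty Paper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian channel with additive i.i.d.\ interference that is revealed to the encoder only $d$ symbols in advance. With unlimited lookahead the capacity is $C=\frac12\ln(1+P/N)$, as if there were no interference. We show that, at every signal-to-noise ratio and for every nonconstant interference distribution, the capacity $C(d)$ with lookahead $d$ satisfies
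\begin{align}
C-C(d)=\frac{\ln d+O(\ln\ln d)}{2d}.\nonumber
\end{align}
The new part is the converse. It applies to arbitrary sliding-window encoders, and shows that precoding in disjoint blocks of length $d+1$ is asymptotically optimal. The converse remains valid under output feedback that is delayed by $2d$ symbols. In contrast, if the feedback delay is fixed and the interference has finite variance, then the loss decays exponentially in $d$. Hence such feedback strictly increases the capacity for all large $d$.
\end{abstract}

\section{Introduction}\label{SecIntro}
The capacity of a memoryless channel whose state is known causally to the encoder was found by Shannon \cite{Shannon}. Gel'fand and Pinsker \cite{GP} solved the case in which the encoder knows the whole state sequence in advance. Costa \cite{Costa} applied their result to the ``dirty paper'' channel
\begin{align}
Y_i=X_i+S_i+Z_i,\label{channel}
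\end{align}
with input power $P$, Gaussian noise $Z_i$ of variance $N$, and Gaussian interference $S_i$. He showed that the capacity is
\begin{align}
C=\frac12\ln\Big(1+\frac PN\Big),\nonumber
\end{align}
so that the interference costs nothing. Cohen and Lapidoth \cite{CL} and Erez, Shamai, and Zamir \cite{ESZ} removed the assumption that the interference is Gaussian.

An encoder with bounded delay sees only a finite number $d$ of future states. This model was considered in \cite{ESZ} under the name finite anticipation, and for discrete channels by Weissman and El Gamal \cite{WE}. It was shown in \cite{ESZ} that precoding with a lattice of dimension $k=d+1$ loses at most
\begin{align}
\frac12\ln(2\pi eG)\label{shaping}
\end{align}
relative to $C$, where $G$ is the normalized second moment of the lattice. For good lattices (\ref{shaping}) is $O(\frac{\ln k}{k})$ by Zamir and Feder \cite{ZF}, and is $\frac{\ln k+O(1)}{2k}$ by Ordentlich \cite{Ord}. The latter value was obtained for random quantizers by Zador \cite{Zador}. For general channels with state, a loss of $O(\frac{\ln d}{d})$ follows from the strong functional representation lemma of Li and El Gamal \cite{LE}.

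Much less is known in the converse direction. For $d=0$, it was shown in \cite{ESZ} that the loss (\ref{shaping}) is unavoidable in the limit of strong interference and high signal-to-noise ratio. We know of no converse that gives a rate of decay for the loss as $d$ grows. There is also reason to suspect that blocks are wasteful. The last symbol of a block uses no lookahead at all, whereas a sliding-window precoder, in the spirit of trellis shaping \cite{Forney}, uses $d$ future states at every symbol and may remember the entire past.

Our main contribution is a converse that matches the block schemes, including the constant $\frac12$. It holds at every signal-to-noise ratio and for every nonconstant i.i.d.\ interference, whether discrete or continuous, weak or strong. The starting point is that, near capacity, the posterior of the interference given the message and the output must be close to a certain product law. We show that every window of slightly more than $d$ symbols contributes about $\frac12\ln d$ to the divergence between the two laws.

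A term of this form is familiar from the redundancy of lossy source coding \cite{ZYW} and of exact channel synthesis \cite{SW}. There it arises because an information density that would fluctuate on the scale $\sqrt d$ is confined to a thin shell. The difficulty in our problem is that a general encoder has no quantization cells, and hence no center around which a shell could be defined. We overcome this by drawing three independent samples from the posterior. One sample supplies a center, and an exact identity shows that the other two lie at nearly the same distance from it.

Our second contribution concerns feedback. Merhav and Weissman \cite{MW} and Liu and Elia \cite{LiuElia} adapted the Schalkwijk--Kailath scheme \cite{SK} to (\ref{channel}) with unlimited lookahead, where feedback cannot increase the capacity. A recent example \cite{ZS} shows that feedback can increase the capacity of a discrete channel with one step of lookahead. We compare our converse with a truncated version of the scheme of \cite{MW,LiuElia}, and conclude that feedback increases the capacity of (\ref{channel}) for all large $d$.

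Section \ref{SecProb} defines the model and states the theorems. Section \ref{SecAch} proves achievability. Section \ref{SecConv} reduces the converse to a lemma about a single window, and Section \ref{SecWin} proves this lemma. Section \ref{SecFb} treats feedback with short delay, and Section \ref{SecEx} gives a numerical example. Three auxiliary estimates are proved in the appendices.

\section{Problem Statement and Main Results}\label{SecProb}
We begin with notation. Logarithms are natural. We write $S^i=(S_1,\dots,S_i)$, which is empty for $i\le0$, and $S_A=(S_i)_{i\in A}$. The Euclidean norm is $|\cdot|$, and $\phi_v$ is the density of a centered Gaussian vector with independent coordinates of variance $v$. The numbers $P,N>0$ are fixed, and
\begin{align}
\alpha=\frac{P}{P+N},\qquad \ab=1-\alpha=\frac{N}{P+N}.\nonumber
\end{align}

In (\ref{channel}), the states $S_i$ are i.i.d.\ with an arbitrary law $P_S$ on $\R$, and the $Z_i$ are i.i.d.\ $\mathcal N(0,N)$. The message $M$ is uniform. The message, the states, and the noise are independent.

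\begin{definition}[Code definition]
An $(n,R)$ code with lookahead $d\ge0$ and feedback delay $\tau\in\{1,2,\dots,\infty\}$ has $\lceil e^{nR}\rceil$ messages, measurable encoding maps
\begin{align}
X_i=f_i\big(M,S^{\min\{i+d,n\}},Y^{i-\tau}\big),\qquad i=1,\dots,n,\nonumber
\end{align}
that satisfy $\sum_i\E[X_i^2]\le nP$, and a decoder that estimates $M$ from $Y^n$. The case $\tau=\infty$ is that of no feedback.
\end{definition}

\begin{definition}[Capacity]
A rate $R$ is achievable if there is a sequence of $(n,R)$ codes whose average error probability tends to zero. The supremum of the achievable rates is denoted by $C(d,\tau)$, and $C(d)=C(d,\infty)$.
\end{definition}

Our results are the following. Constants denoted by $K,K_0,K_1,K_2,d_0$, and those implied by $O(\cdot)$, depend only on $P$, $N$, and $P_S$.

\begin{theorem}[Achievability]\label{ThAch}
For every $P_S$ and every $d\ge2$,
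\begin{align}
C-C(d)\le\frac{\ln(\pi(d+1))}{2(d+1)}+\frac1{6(d+1)^2}.\nonumber
\end{align}
\end{theorem}

\begin{theorem}[Converse]\label{ThConv}
Suppose that $P_S$ is not a point mass. There are $K$ and $d_0$ such that, for all $d\ge d_0$ and all $\tau\ge d+\lceil d/\ln d\rceil$,
\begin{align}
C-C(d,\tau)\ge\frac{\ln d-3\ln\ln d-K}{2d}.\nonumber
\end{align}
\end{theorem}

\begin{theorem}[Cost of finite lookahead]\label{ThMain}
Suppose that $P_S$ is not a point mass. Then, uniformly over $2d\le\tau\le\infty$,
\begin{align}
C-C(d,\tau)=\frac{\ln d+O(\ln\ln d)}{2d}\qquad\text{as }d\to\infty.\nonumber
\end{align}
Moreover, $C(d)<C$ for every finite $d$.
\end{theorem}

\begin{theorem}[Feedback with short delay]\label{ThFb}
Suppose that $P_S$ has variance $0<\sigma^2<\infty$. There is $K$ such that, for all $d$ and all finite $\tau$,
\begin{align}
C-C(d,\tau)\le Ke^{-2Cd/\tau}.\nonumber
\end{align}
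Consequently, for all large $d$ we have $C(d,\tau)>C(d)$ whenever $\tau\le2Cd/\ln d$.
\end{theorem}

Theorems \ref{ThAch}, \ref{ThConv}, and \ref{ThFb} are proved in Sections \ref{SecAch}, \ref{SecConv}, and \ref{SecFb}. Theorem \ref{ThMain} follows from the first two, because $C(d)\le C(d,\tau)$ and $C(d)$ is nondecreasing in $d$.

\section{Achievability Proof (Theorem \ref{ThAch})}\label{SecAch}
Theorem \ref{ThAch} is essentially known. The scheme is that of \cite{ESZ}, with the lattice replaced by a random quantizer as in \cite{Zador}. We include the proof in order to have the constant explicitly.

Let $k=d+1\ge3$ and $\rho=\sqrt{kP}$, and let $\omega$ be the volume of a ball of radius $\rho$ in $\R^k$. For a large integer $\nu$, define $\Lambda$ by $\Lambda^k=\nu\omega$, and let $\mathbb T=\R^k/\Lambda\mathbb Z^k$. Bold letters denote one block of $k$ symbols.
\begin{itemize}
\item \underline{Code design.} A strategy is a list $T$ of $\nu$ points of $\mathbb T$. We draw these points and a dither $\Theta$ independently and uniformly from $\mathbb T$.
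\item \underline{Encoder.} At the start of a block the encoder knows $\bS$. It sends the shortest vector $\bX$ for which $\alpha\bS+\Theta+\bX$, reduced modulo $\Lambda$, is a point of $T$.
\item \underline{Decoder.} The decoder forms, modulo $\Lambda$,
\begin{align}
\bY'=\alpha\bY+\Theta=(\alpha\bS+\Theta+\bX)+(\alpha\bZ-\ab\bX).\label{modch}
\end{align}
\end{itemize}

The law of $T$ is translation invariant, so $\bX$ is independent of $(\bS,\Theta)$. For $r\le\Lambda/2$,
\begin{align}
\Pr\{|\bX|>r\}=\Big(1-\frac{(r/\rho)^k}{\nu}\Big)^{\nu}\le e^{-(r/\rho)^k}.\nonumber
\end{align}
Since $|\bX|^2\le k\Lambda^2/4$ always holds, we obtain
\begin{align}
\E|\bX|^2\le\rho^2\,\Gamma(1+2/k)+\frac{k\Lambda^2}{4}e^{-(\Lambda/2\rho)^k}.\nonumber
\end{align}
As $\Gamma(1+2/k)<1$, this is less than $kP$ for large $\nu$. Now,
\begin{align}
I(T;\bY|\Theta)&\ge I(T;\bY')\nonumber\\
&\stackrel{(a)}{\ge}\ln\Lambda^k-\ln\nu-h(\alpha\bZ-\ab\bX)\nonumber\\
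&\stackrel{(b)}{\ge}\ln\omega-\frac k2\ln(2\pi e\alpha N)\nonumber\\
&\stackrel{(c)}{\ge}kC-\frac12\ln(\pi k)-\frac1{6k}.\label{achrate}
\end{align}
Here (a) holds because $\bY'$ is uniform on $\mathbb T$, the first term on the right of (\ref{modch}) takes at most $\nu$ values given $T$, and reduction modulo $\Lambda$ does not increase differential entropy. Step (b) is the Gaussian entropy bound with $\alpha^2N+\ab^2P=\alpha N$. Step (c) is Stirling's inequality applied to $\omega=(\pi kP)^{k/2}/\Gamma(k/2+1)$.

Fix a value of $\Theta$ for which the mutual information is at least the right side of (\ref{achrate}). The average power does not depend on this value. Successive blocks now form a memoryless channel from $T$ to $\bY$ with the bounded input cost $\E[\,|\bX|^2\,|\,T]$. For such a channel, every rate below the mutual information of an input law that meets the cost constraint is achievable \cite[Ch.~7]{Gal}. Dividing (\ref{achrate}) by $k$ proves the theorem.\hfill\IEEEQED

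\section{Converse Proof (Theorem \ref{ThConv})}\label{SecConv}
We first bound two divergences by the gap to capacity. We then state a lower bound for a single window, and sum it over disjoint windows.

Fix a code, let $\PP$ be the law of $(M,S^n,Y^n)$, and put
\begin{align}
V_i=Y_i-S_i,\qquad \Delta=nC-I(M;Y^n).\nonumber
\end{align}
Let $\QQ$ be the law under which $(M,S^n)$ has its true distribution and $V^n$ is i.i.d.\ $\mathcal N(0,P+N)$, independent of $(M,S^n)$. Under $\QQ$, the states are independent given $(M,Y^n)$, and
\begin{align}
\QQ_{S_i|Y_i=y}(ds)\ \propto\ \phi_{P+N}(y-s)\,P_S(ds).\nonumber
\end{align}
For an index $i$ and a set $A$ of indices, define the nonnegative quantities
\begin{align}
\delta_i=\E\,D\big(\PP_{S_i|M,Y^n,S^{i-1}}\,\big\|\,\QQ_{S_i|Y_i}\big),\qquad
\delta'_A=D\big(\PP_{S_A,V_A}\,\big\|\,\QQ_{S_A,V_A}\big).\nonumber
\end{align}

\begin{lemma}\label{LemGap}
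We have $\sum_{i=1}^n\delta_i\le\Delta$. For any disjoint sets $A_1,A_2,\dots$ we also have $\sum_j\delta'_{A_j}\le\Delta$.
\end{lemma}
\begin{IEEEproof}
Given $(M,S^n)$, the output has density $\prod_i\phi_N(y_i-S_i-x_i)$, where $x_i$ is determined by $(M,S^n,y^{i-1})$. Since $Z_i$ is independent of $X_i$,
\begin{align}
D(\PP\|\QQ)=\sum_{i=1}^n\E\ln\frac{\phi_N(Z_i)}{\phi_{P+N}(X_i+Z_i)}
=nC+\sum_{i=1}^n\frac{\E[X_i^2]-P}{2(P+N)}\le nC.\nonumber
\end{align}
Under $\QQ$ the message is independent of $(S^n,Y^n)$. Hence the chain rule, applied in two orders, gives
\begin{align}
D(\PP\|\QQ)&=I(M;Y^n)+D(\PP_{Y^n}\|\QQ_{Y^n})+\sum_{i=1}^n\delta_i,\nonumber\\
D(\PP\|\QQ)&=I(M;S^n,Y^n)+\delta'_{\{1,\dots,n\}}.\nonumber
\end{align}
The first identity proves the first claim. The second proves the other, since divergence from a product law is superadditive over disjoint sets of coordinates.
\end{IEEEproof}

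We now fix several constants. Choose a compact interval $\mathcal I$ whose interior contains two points of the support of $P_S$. Let $w$ be its length, let $\mu$ be $P_S$ conditioned on $\mathcal I$, and put $x_0=\alpha(w+1)$. Since $P>0$, we can choose $v_0$ so large that
\begin{align}
3c:=P_S(\mathcal I)\Pr\{v_0\le\mathcal N(0,P+N)\le v_0+1\}-\Pr\{\mathcal N(0,N)\ge v_0-x_0\}>0.\label{defc}
\end{align}
Finally, let $\mathcal J=\mathcal I+[v_0,v_0+1]$.

\begin{definition}[Window model]\label{DefWin}
A window model of dimension $k$ is given by
\begin{align}
\bY=\bS+\bx(\bS)+\bZ,\nonumber
\end{align}
where $\bx:\R^k\to\R^k$ is measurable and $\bZ$ has density $\phi_N$ and is independent of $\bS$. The coordinates of $\bS$ are independent, and each is either constant or has law $\mu$. Coordinate $i$ is \emph{active} for $(\bs,\by)$ if it is nonconstant, $x_i(\bs)\ge x_0$, and $y_i\in\mathcal J$.
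\end{definition}

In a window model we consider the true posterior and a reference posterior. Their densities with respect to the law of $\bS$, and their log-ratio, are
\begin{align}
p(\bs|\by)=\frac{\phi_N(\by-\bs-\bx(\bs))}{p(\by)},\qquad
q(\bs|\by)=\frac{\phi_{P+N}(\by-\bs)}{q(\by)},\qquad
L(\bs,\by)=\ln\frac{p(\bs|\by)}{q(\bs|\by)},\label{defL}
\end{align}
where $p(\by)$ and $q(\by)$ are normalizing constants. Note that $q(\cdot|\by)$ is a product law.

\begin{lemma}[Single window]\label{LemWin}
There is $K_1$ such that the following holds for every window model, of any dimension, and every integer $m\ge3$. If $\theta$ is the probability that $(\bS,\bY)$ has fewer than $cm$ active coordinates, then
\begin{align}
\E\,L(\bS,\bY)\ge\frac12\ln m-\ln\ln m-K_1-\frac32\,\theta\ln m.\nonumber
\end{align}
\end{lemma}

\begin{lemma}\label{LemAct}
Let $A\subseteq\{1,\dots,n\}$ have $m$ elements. The probability that fewer than $cm$ indices $i\in A$ satisfy $S_i\in\mathcal I$, $X_i\ge x_0$, and $Y_i\in\mathcal J$ is at most $(\delta'_A+2)/(2c^2m)$.
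\end{lemma}

Lemma \ref{LemWin} is proved in Section \ref{SecWin}, and Lemma \ref{LemAct} in App.~\ref{AppAct}.

\begin{IEEEproof}[Proof of Theorem \ref{ThConv}]
Let $m=\lceil d/\ln d\rceil$, so that $\tau\ge m+d$. Consider two consecutive intervals in $\{1,\dots,n\}$,
\begin{align}
A=\{a,\dots,a+m-1\},\qquad B=\{a+m,\dots,a+m+d-1\}.\nonumber
\end{align}
For $i\in A$, let $\tilde S_i=S_i$ if $S_i\notin\mathcal I$, and let $\tilde S_i$ be an erasure symbol otherwise. Put
\begin{align}
T=\big(M,\,S^{a-1},\,\tilde S_A,\,S_B,\,Y^{a-d-1}\big),\qquad F=\{\max\{1,a-d\},\dots,a+m-1\}.\nonumber
\end{align}

We claim that, given $T$, the pair $(S_F,Y_F)$ is a window model. By the lookahead constraint, $Y^{a-d-1}$ is a function of $(M,S^{a-1},Z^{a-d-1})$. Hence, given $T$, the erased states are i.i.d.\ with law $\mu$, the other states in $F$ are constant, and $Z_F$ is independent Gaussian noise. For $i\in F$ we have
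\begin{align}
i+d\le a+m+d-1,\qquad i-\tau\le a-d-1.\nonumber
\end{align}
Thus $X_i$ is a function of $(T,S_F)$, which proves the claim. The reference posterior of this model is $\QQ_{S_A|Y_A,\tilde S_A}$, padded with the constant coordinates in $F\setminus A$.

With $\epsilon=3\ln m/(4c^2m)$, we obtain
\begin{align}
\sum_{i\in A\cup B}\delta_i
&\stackrel{(a)}{=}\E\,D\big(\PP_{S_A,S_B|M,Y^n,S^{a-1}}\,\big\|\,\QQ_{S_A,S_B|Y_A,Y_B}\big)\nonumber\\
&\stackrel{(b)}{\ge}\E\,D\big(\PP_{S_A|M,Y^n,S^{a-1},\tilde S_A,S_B}\,\big\|\,\QQ_{S_A|Y_A,\tilde S_A}\big)\nonumber\\
&\stackrel{(c)}{\ge}\E\,D\big(\PP_{S_A|T,Y_F}\,\big\|\,\QQ_{S_A|Y_A,\tilde S_A}\big)\nonumber\\
&\stackrel{(d)}{\ge}\frac12\ln m-\ln\ln m-K_1-\epsilon(\delta'_A+2).\nonumber
\end{align}
Step (a) is the chain rule. In (b) we apply the chain rule with $(\tilde S_A,S_B)$ revealed first, and drop the first term. Step (c) follows from the convexity of divergence: $(T,Y_F)$ is a function of the previous conditioning variables, and it determines the reference law. In (d) we apply Lemma \ref{LemWin} for each value of $T$, average, and use Lemma \ref{LemAct}.

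Summing over $\lfloor n/(m+d)\rfloor$ disjoint sets $A\cup B$ and using both parts of Lemma \ref{LemGap} gives
\begin{align}
(1+\epsilon)\Delta\ge\Big\lfloor\frac n{m+d}\Big\rfloor\Big(\frac12\ln m-\ln\ln m-K_1-2\epsilon\Big).\nonumber
\end{align}
If $R$ is achievable, Fano's inequality gives $\limsup_n\Delta/n\le C-R$. Therefore,
\begin{align}
C-C(d,\tau)\ge\frac{\frac12\ln m-\ln\ln m-K_1-2\epsilon}{(1+\epsilon)(m+d)}.\nonumber
\end{align}
The numerator is at least $\frac12(\ln d-3\ln\ln d)-O(1)$, and the denominator is $d\,(1+O(1/\ln d))$. The theorem follows.
\end{IEEEproof}

The bound also holds if the encoder and decoder share a random variable $\Omega$, such as a dither, that is independent of the message, the states, and the noise. It suffices to replace $M$ by $(M,\Omega)$ above and to note that $I(M,\Omega;Y^n)\ge I(M;Y^n|\Omega)$.

\section{Proof of the Single-Window Bound (Lemma \ref{LemWin})}\label{SecWin}
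We show that $L(\bS,\bY)$ is rarely much smaller than $\frac12\ln m$. We first derive an identity for three posterior samples, then state two estimates for the reference posterior, and finally combine them.

\subsection{An identity for three samples}
Let $\bu(\bs)=\bx(\bs)+\alpha\bs$, which is Costa's auxiliary variable \cite{Costa}. We have $\by-\bs-\bx(\bs)=\by-\bu(\bs)-\ab\bs$ and $1/(P+N)=\ab/N$. When the squares in (\ref{defL}) are expanded, the terms in $\ip{\by}{\bs}$ cancel, and we are left with
\begin{align}
N\,L(\bs,\by)=-\frac12|\by-\bu(\bs)|^2-\ab\ip{\bu(\bs)}{\bs}+\frac{\alpha\ab}2|\bs|^2+\psi(\by),\label{Lform}
\end{align}
where $\psi$ does not depend on $\bs$.

Given $\bY$, draw $\bS_1,\bS_2,\bS_3$ independently from $p(\cdot|\bY)$. Each pair $(\bS_j,\bY)$ has the law of $(\bS,\bY)$. Let $\bar{\bs}(\by)$ be the mean of $q(\cdot|\by)$, and for $i\ne j$ define
\begin{align}
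L_j=L(\bS_j,\bY),\quad \bU_j=\bu(\bS_j),\quad \bW_j=\bS_j-\bar{\bs}(\bY),\quad
\bD_{ij}=\bY-\bU_i-\ab(\bS_i+\bW_j).\nonumber
\end{align}

\begin{lemma}\label{LemId}
Let $g(\bs)=|\bs-\bU_3/\alpha|^2$. Then
\begin{align}
\bD_{ji}-\bD_{ij}&=\bU_i-\bU_j,\label{idD}\\
N(L_1-L_2)&=\frac{\alpha\ab}2\big(g(\bS_1)-g(\bS_2)\big)+\frac12\ip{\bD_{12}+\bD_{21}}{\bU_1-\bU_2}\nonumber\\
&\qquad+\ab\ip{\bW_2}{\bU_1-\bU_3}-\ab\ip{\bW_1}{\bU_2-\bU_3}.\label{idL}
\end{align}
\end{lemma}
\begin{IEEEproof}
We have $\bS_i+\bW_j=\bS_j+\bW_i$, which gives (\ref{idD}). It also gives
\begin{align}
\bY-\tfrac12(\bU_1+\bU_2)=\tfrac12(\bD_{12}+\bD_{21})+\ab(\bS_1+\bW_2).\nonumber
\end{align}
Hence, by (\ref{Lform}),
\begin{align}
N(L_1-L_2)&=\ip{\bY-\tfrac12(\bU_1+\bU_2)}{\bU_1-\bU_2}-\ab\ip{\bU_1}{\bS_1}+\ab\ip{\bU_2}{\bS_2}+\frac{\alpha\ab}2\big(|\bS_1|^2-|\bS_2|^2\big)\nonumber\\
&=\frac12\ip{\bD_{12}+\bD_{21}}{\bU_1-\bU_2}+\ab\ip{\bW_2}{\bU_1}-\ab\ip{\bW_1}{\bU_2}+\frac{\alpha\ab}2\big(|\bS_1|^2-|\bS_2|^2\big).\nonumber
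\end{align}
This equals the right side of (\ref{idL}), where the terms containing $\bU_3$ cancel because $\bW_1-\bW_2=\bS_1-\bS_2$.
\end{IEEEproof}

\subsection{Two estimates for the reference posterior}
The first estimate controls the inner products in (\ref{idL}). The second shows that $g$ fluctuates on the scale $\sqrt m$. They are proved in App.~\ref{AppTail} and App.~\ref{AppBall}.

\begin{lemma}\label{LemTail}
Given $(\bS,\bY)$, draw $\bS'$ from $q(\cdot|\bY)$. Put
\begin{align}
\bW'=\bS'-\bar{\bs}(\bY),\qquad \bD=\bY-\bu(\bS)-\ab(\bS+\bW'),\qquad v=N+\ab^2w^2/4.\nonumber
\end{align}
For every vector $\be$ and every $t>0$,
\begin{align}
\Pr\big\{|\ip{\bD}{\be}|>t|\be|\ \big|\ \bS,\bS'\big\}&\le2e^{-t^2/(2v)},\label{tailD}\\
\Pr\big\{\ab|\ip{\bW'}{\be}|>t|\be|\ \big|\ \bY\big\}&\le2e^{-t^2/(2v)}.\label{tailW}
\end{align}
\end{lemma}

\begin{lemma}\label{LemBall}
There is $K_2$ with the following property. Suppose that $(\bs,\by)$ has at least $cm$ active coordinates, where $\bs$ is in the support of $\bS$, and let $\bS'\sim q(\cdot|\by)$. Then $|\bS'-\bu(\bs)/\alpha|^2$ falls in any given interval of length $r$ with probability at most $K_2(1+r)/\sqrt m$.
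\end{lemma}

\subsection{Completion of the proof}
\begin{IEEEproof}[Proof of Lemma \ref{LemWin}]
Let $\lambda=\ln m\ge1$ and $t=\sqrt{v\lambda}$, so that the right sides of (\ref{tailD}) and (\ref{tailW}) equal $2/\sqrt m$. Fix $\ell\in[-\lambda,\lambda/2]$, and define the events
\begin{align}
\mathcal G_j=\big\{-\lambda\le L_j\le\ell,\ \text{and }(\bS_j,\bY)\text{ has at least }cm\text{ active coordinates}\big\},\qquad
\mathcal G=\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3.\nonumber
\end{align}
The samples are conditionally i.i.d., so Jensen's inequality gives
\begin{align}
\Pr(\mathcal G)=\E\big[\Pr(\mathcal G_1|\bY)^3\big]\ge\Pr(\mathcal G_1)^3.\label{jensen}
\end{align}

On $\mathcal G_j$ we have $p(\bS_j|\bY)\le e^\ell q(\bS_j|\bY)$. Thus the probability of an event contained in $\mathcal G_j$ is at most $e^\ell$ times its probability when $\bS_j$ alone is drawn from $q(\cdot|\bY)$ instead. We call this \emph{replacing} $\bS_j$. Each estimate below replaces only one sample, and so pays the factor $e^\ell$ only once.

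Let $\mathcal H$ be the event that the following eight inequalities hold:
\begin{align}
|\ip{\bD_{ij}}{\bU_i-\bU_j}|&\le t|\bU_i-\bU_j|\qquad\text{for all }i\ne j,\label{H1}\\
\ab|\ip{\bW_2}{\bU_1-\bU_3}|&\le t|\bU_1-\bU_3|,\qquad
\ab|\ip{\bW_1}{\bU_2-\bU_3}|\le t|\bU_2-\bU_3|.\label{H2}
\end{align}
For (\ref{H1}), we replace $\bS_j$ and use (\ref{tailD}), noting that $\bU_i-\bU_j$ is a function of $(\bS_i,\bS_j)$. For the first inequality in (\ref{H2}), we replace $\bS_2$, condition on $(\bY,\bS_1,\bS_3)$, and use (\ref{tailW}). The second is symmetric. Therefore,
\begin{align}
\Pr(\mathcal G\setminus\mathcal H)\le16\,e^\ell/\sqrt m.\label{bad}
\end{align}

Now suppose that $\mathcal G\cap\mathcal H$ occurs. By (\ref{idD}) and (\ref{H1}),
\begin{align}
|\bU_i-\bU_j|^2=\ip{\bD_{ji}-\bD_{ij}}{\bU_i-\bU_j}\le2t|\bU_i-\bU_j|,\nonumber
\end{align}
so $|\bU_i-\bU_j|\le2t$ for all $i,j$. Each of the last three terms of (\ref{idL}) is then at most $2t^2$ in absolute value. Since $|L_1-L_2|\le\frac32\lambda$ and $N\le v$, we conclude that
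\begin{align}
\frac{\alpha\ab}2\,|g(\bS_1)-g(\bS_2)|\le\frac32N\lambda+6t^2\le8v\lambda.\nonumber
\end{align}
Given $(\bY,\bS_2,\bS_3)$, this confines $g(\bS_1)$ to an interval of length $32v\lambda/(\alpha\ab)$. On $\mathcal G_3$, Lemma \ref{LemBall} applies to $(\bS_3,\bY)$. Replacing $\bS_1$, we obtain
\begin{align}
\Pr(\mathcal G\cap\mathcal H)\le\frac{e^\ell K_2}{\sqrt m}\Big(1+\frac{32v\lambda}{\alpha\ab}\Big).\label{good}
\end{align}

By (\ref{jensen}), (\ref{bad}), and (\ref{good}), there is $K_0\ge1$ such that $\Pr(\mathcal G_1)^3\le K_0\lambda e^\ell/\sqrt m$. Equivalently,
\begin{align}
\Pr(\mathcal G_1)\le e^{(\ell-\ell_0)/3},\qquad\text{where }\ell_0=\frac\lambda2-\ln(K_0\lambda)\le\frac\lambda2.\nonumber
\end{align}
Since $L_1$ is a log-likelihood ratio, we also have $\Pr\{L_1\le\ell\}\le e^\ell$ for every real $\ell$. In particular, for $-\lambda\le\ell\le\ell_0$,
\begin{align}
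\Pr\{L_1\le\ell\}\le\frac1m+\theta+e^{(\ell-\ell_0)/3}.\nonumber
\end{align}
Integrating these bounds gives
\begin{align}
\E\,L_1&\ge\ell_0-\int_{-\infty}^{\ell_0}\Pr\{L_1\le\ell\}\,d\ell\nonumber\\
&\ge\ell_0-\frac1m-\frac{3\lambda}2\Big(\frac1m+\theta\Big)-3\nonumber\\
&\ge\ell_0-4-\frac32\,\theta\lambda,\nonumber
\end{align}
where the last step uses $m\ge3$. This is the lemma with $K_1=4+\ln K_0$.
\end{IEEEproof}

\section{Feedback with Short Delay (Theorem \ref{ThFb})}\label{SecFb}
The schemes of \cite{MW,LiuElia} subtract a discounted sum of all future states from the message point. We truncate this sum to the states that the encoder has seen.

\begin{lemma}\label{LemSK}
If $R>0$ and $(e^{2R}-1)\big(N+\sigma^2e^{-2R(d+1)}\big)<P$, then $C(d,1)\ge R$.
\end{lemma}
\begin{IEEEproof}
By shifting the output we may assume that $\E S_i=0$. Put $b=e^R$, and set $S_i=0$ for $i>n$. Fix $R'<R$, and map the $\lceil e^{nR'}\rceil$ messages to equally spaced points $E_1\in[0,1]$. Define
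\begin{align}
E_{i+1}=b(E_i-Y_i),\qquad \xi_i=E_i-\sum_{j=0}^db^{-j}S_{i+j},\qquad X_i=(1-b^{-2})\xi_i.\nonumber
\end{align}
The encoder can compute $X_i$ from $(M,S^{i+d},Y^{i-1})$. Substituting (\ref{channel}) gives
\begin{align}
\xi_{i+1}=b^{-1}\xi_i-bZ_i-b^{-d}S_{i+d+1}.\nonumber
\end{align}
The three terms are orthogonal, and hence
\begin{align}
\E[\xi_i^2]\le b^{-2(i-1)}\E[\xi_1^2]+\frac{b^2N+b^{-2d}\sigma^2}{1-b^{-2}}.\nonumber
\end{align}
The average power is therefore at most $(b^2-1)(N+\sigma^2b^{-2(d+1)})+o(1)$, which is below $P$ for large $n$.

The decoder computes $\sum_{i=1}^nb^{1-i}Y_i=E_1-b^{-n}E_{n+1}$ and chooses the nearest message point. Since $E_{n+1}=\xi_{n+1}$ has a bounded second moment and $R'<R$, Chebyshev's inequality shows that the error probability vanishes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThFb}]
Split the time axis into the $\tau$ residue classes modulo $\tau$. Each class is a channel with feedback delay $1$ and lookahead $\lfloor d/\tau\rfloor$. Let
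\begin{align}
j=\lfloor d/\tau\rfloor+1,\qquad \eta=\frac{\sigma^2}Ne^{-2Cj},\qquad R=C-\eta.\nonumber
\end{align}
For all $j$ above some constant we have $R>0$ and $e^{2\eta j}\le2$. In that case,
\begin{align}
(e^{2R}-1)\big(N+\sigma^2e^{-2Rj}\big)\le Pe^{-2\eta}\big(1+\eta e^{2\eta j}\big)\le Pe^{-2\eta}(1+2\eta)<P,\nonumber
\end{align}
and Lemma \ref{LemSK} gives $C-C(d,\tau)\le\eta\le\frac{\sigma^2}Ne^{-2Cd/\tau}$. The remaining values of $j$ are covered by enlarging $K$.

If $\tau\le2Cd/\ln d$, the loss is at most $K/d$. For large $d$ this is smaller than the lower bound on $C-C(d)$ in Theorem \ref{ThConv}.
\end{IEEEproof}

\section{Numerical Example}\label{SecEx}
Take $P=N=\sigma^2=1$, so that $C\approx0.3466$ nats. Without feedback, Theorem \ref{ThAch} bounds the loss by $0.175$ for $d=9$ and by $0.029$ for $d=99$. With feedback delay $1$ and $d=9$, the rate $R=C-2.5\cdot10^{-4}$ satisfies the condition of Lemma \ref{LemSK}. The bound of Theorem \ref{ThAch} reaches this value only when $d$ exceeds $2\cdot10^4$. We have not optimized the constant in Theorem \ref{ThConv}, so it should be read as an asymptotic statement and not as a numerical bound at these values of $d$.

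\section{Conclusions}
We determined how fast the capacity of the dirty paper channel approaches Costa's value as the lookahead grows. The loss is $(1+o(1))\frac{\ln d}{2d}$ for every nonconstant i.i.d.\ interference and every signal-to-noise ratio. Sliding windows, unbounded memory, shared randomness, and feedback delayed by $2d$ symbols do not change the leading term. For interference of finite variance, feedback with a fixed delay makes the loss exponentially small. We have not determined $C(d)$ for any fixed $d$, nor whether the exponent in Theorem \ref{ThFb} is optimal.

\appendices
\section{Proof of Lemma \ref{LemAct}}\label{AppAct}
Write (\ref{defc}) as $3c=p_1-p_2$, where $p_1$ and $p_2$ are its two terms. Define
\begin{align}
\mathcal E_1&=\big\{\#\{i\in A:\ S_i\in\mathcal I,\ v_0\le V_i\le v_0+1\}<(p_1-c)m\big\},\nonumber\\
\mathcal E_2&=\big\{\#\{i\in A:\ Z_i\ge v_0-x_0\}>(p_2+c)m\big\}.\nonumber
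\end{align}
If neither event occurs, then at least $cm$ indices satisfy $S_i\in\mathcal I$, $v_0\le V_i\le v_0+1$, and $Z_i<v_0-x_0$. For these indices, $X_i=V_i-Z_i>x_0$ and $Y_i=S_i+V_i\in\mathcal J$.

Hoeffding's inequality gives $\Pr(\mathcal E_2)\le e^{-2c^2m}\le1/(2c^2m)$ and $\QQ(\mathcal E_1)\le e^{-2c^2m}$. By the data processing inequality,
\begin{align}
\delta'_A\ge\PP(\mathcal E_1)\ln\frac1{\QQ(\mathcal E_1)}-\ln2\ge2c^2m\,\PP(\mathcal E_1)-1.\nonumber
\end{align}
Adding the bounds on $\PP(\mathcal E_1)$ and $\Pr(\mathcal E_2)$ proves the lemma.\hfill\IEEEQED

\section{Proof of Lemma \ref{LemTail}}\label{AppTail}
By Chernoff's bound, it suffices to show that the conditional moment generating functions of $\ab\bW'$ and $\bD$, at any point $\be$, are at most $e^{v|\be|^2/2}$.

Given $\bY$, the coordinates of $\bW'$ are independent and centered, and each ranges over an interval of length at most $w$. Hoeffding's lemma gives
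\begin{align}
\E\big[e^{\ab\ip{\bW'}{\be}}\,\big|\,\bY\big]\le e^{\ab^2w^2|\be|^2/8}\le e^{v|\be|^2/2}.\nonumber
\end{align}

Given $\bS=\bs$ and $\bS'=\bs'$, the density of $\bY$ is proportional to $e^{-H(\by)}$, where
\begin{align}
H(\by)=\frac{|\by-\bs-\bx(\bs)|^2}{2N}-\ln q(\bs'|\by).\nonumber
\end{align}
The laws $q(\cdot|\by)$ form an exponential family with compact support and natural parameter $\by/(P+N)$. Hence
\begin{align}
\nabla_{\by}\ln q(\bs'|\by)=\frac{\bs'-\bar{\bs}(\by)}{P+N},\qquad
\nabla^2_{\by}\ln q(\bs'|\by)=-\frac{\mathrm{Cov}\big(q(\cdot|\by)\big)}{(P+N)^2}.\nonumber
\end{align}
The covariance matrix is diagonal, with entries at most $w^2/4$. It follows that
\begin{align}
N\nabla H(\bY)=\bD,\qquad \nabla^2H\preceq\frac v{N^2}\,I.\nonumber
\end{align}

We now use the known fact that such a Hessian bound makes the score sub-Gaussian (see, e.g., \cite{Negrea}), whose proof is short. By Taylor's theorem,
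\begin{align}
H(\by-N\be)\le H(\by)-\ip{N\nabla H(\by)}{\be}+\frac v2|\be|^2.\nonumber
\end{align}
Therefore,
\begin{align}
\int e^{\ip{N\nabla H(\by)}{\be}}e^{-H(\by)}\,d\by\le e^{v|\be|^2/2}\int e^{-H(\by-N\be)}\,d\by=e^{v|\be|^2/2}\int e^{-H(\by)}\,d\by,\nonumber
\end{align}
which is the required bound for $\bD$.\hfill\IEEEQED

\section{Proof of Lemma \ref{LemBall}}\label{AppBall}
For a real random variable $\zeta$, let $\mathcal Q(\zeta;h)=\sup_x\Pr\{x\le\zeta\le x+h\}$. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that there is an absolute constant $\kappa$ such that, for independent $\zeta_1,\dots,\zeta_k$ and any $h>0$,
\begin{align}
\mathcal Q\Big(\sum_i\zeta_i;h\Big)\le\kappa\Big(\sum_i\big(1-\mathcal Q(\zeta_i;h)\big)\Big)^{-1/2}.\label{KR}
\end{align}
We apply it to the independent variables $\zeta_i=(S'_i-u_i(\bs)/\alpha)^2$.

The support of $\mu$ has at least two points. Hence there are $h,\gamma>0$ such that every closed interval of length $h$ has $\mu$-measure at most $1-\gamma$.

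Let $i$ be active. Since $y_i\in\mathcal J$, the density of $S'_i$ with respect to $\mu$ is at least
\begin{align}
\beta=\min_{s\in\mathcal I,\ y\in\mathcal J}\frac{\phi_{P+N}(y-s)}{\phi_{P+N}(0)}>0.\nonumber
\end{align}
Thus $\mathcal Q(S'_i;h)\le1-\beta\gamma$. Further, $u_i(\bs)/\alpha=s_i+x_i(\bs)/\alpha\ge s_i+w+1$, so this point lies to the right of $\mathcal I$ at distance at least $1$. The map $s\mapsto(s-u_i(\bs)/\alpha)^2$ is therefore monotone on $\mathcal I$, with derivative at least $2$ in absolute value. Consequently,
\begin{align}
\mathcal Q(\zeta_i;h)\le\mathcal Q(S'_i;h)\le1-\beta\gamma.\nonumber
\end{align}

There are at least $cm$ active coordinates, so (\ref{KR}) gives $\mathcal Q(\sum_i\zeta_i;h)\le\kappa/\sqrt{\beta\gamma cm}$. An interval of length $r$ is covered by at most $1+r/h$ intervals of length $h$, and the lemma follows.\hfill\IEEEQED

\end{document}
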